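\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}

\begin{document}

\title{Division subspaces and quasi-orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bufetov and Romanov that the division property forces a reproducing kernel to be integrable. We also reprove their results on analytic continuation, without Fredholm theory, and obtain the local trace class property from a single inequality.
\end{abstract}

\maketitle

\section{Introduction}

Many determinantal point processes on the line, among them the sine, Airy and Bessel processes, have correlation kernels that are \emph{integrable} in the sense of \cite{IIKS}:
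\begin{equation}\label{integ}
K(x,y)=\frac{A(x)\overline{B(y)}-B(x)\overline{A(y)}}{x-y},\qquad x\ne y .
\end{equation}
Bufetov \cite{Buf} derived the quasi-invariance of such processes from the \emph{division property} of the range $H$ of $K$: a function in $H$ that vanishes at $k$ can be divided by $t-k$ within $H$. Bufetov and Romanov \cite[Theorem 2.1]{BR} proved that this property in turn implies \eqref{integ}. Their proof, adapted from de Branges \cite[Theorem 23]{deBr}, introduces a two-variable family of quotients built from $K$ and expands a symmetry relation between them. The functions $A$ and $B$ are then extracted from the resulting identity, and $B$ involves the value of a quotient at the point of division.

Our proof, given in Section \ref{sec-int}, does without this computation. It rests on one observation about the functions $L_y=(t-y)K(t,y)$: \emph{a linear combination of them that vanishes at $p$ is a multiple of $L_p$}. Their span thus has dimension at most two, and $A$ and $B$ are simply two of these functions.

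The idea comes from the theory of orthogonal polynomials. If $H$ consists of the polynomials of degree less than $n$, then $L_y$ has degree at most $n$ and is orthogonal to all polynomials of degree at most $n-2$. Such polynomials, called quasi-orthogonal after M.~Riesz, form a two-dimensional space \cite[Chapter 1]{Akh}, and this gives the Christoffel--Darboux formula; see \cite[Section 3]{Simon} for a related proof by commutators. We show that division can replace the count of degrees. That two of the functions $L_y$ can serve as $A$ and $B$ was noticed, as a consequence of \eqref{integ}, in the proof of \cite[Proposition 2.5]{BR}.

In Section \ref{sec-anal} we reprove the other two theorems of \cite{BR}, on meromorphic continuation, and the corollary that $K$ is locally of trace class. The operators $D$ and $T$ used there, and the plan of continuing functions by a resolvent, are taken from \cite{BR}. The change is that we invert only a self-adjoint operator, so that the perturbation theory of essential spectra is no longer needed. The resulting division with remainder is an instance of M.~G.~Krein's representation of a symmetric operator by means of a gauge, see \cite{AMR,ST}. The count of eigenvalues in its proof is a standard device from extension theory, cf.\ \cite{AG}. Romanov \cite{Rom} has since shown that, under mild additional assumptions, spaces with the division property come from de Branges spaces. None of these results is used below. Section \ref{sec-int} needs only orthogonal complements, and Section \ref{sec-anal} adds the closed graph theorem and the spectral theorem for bounded self-adjoint operators.

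Our setting is that of \cite{BR}. Let $\mu$ be a sigma-finite Borel measure on $\R$ and $U\subset\R$ a Borel set with $\mu(\R\setminus U)=0$. A \emph{reproducing kernel subspace} of $L^2(\R,\mu)$ is a linear space $H$ of square integrable Borel functions on $U$ that is complete in the $L^2$ norm and on which evaluation at each point of $U$ is bounded. We write $f(y)=\langle f,K_y\rangle$ and $K(x,y)=K_y(x)=\overline{K(y,x)}$. The letter $t$ denotes the independent variable, and identities between functions hold at every point of $U$. The division property reads
\begin{equation}\label{weakdiv}
k\in U,\ f\in H,\ f(k)=0\quad\Longrightarrow\quad f=(t-k)g\ \text{ for some } g\in H .
\end{equation}

\section{Quasi-orthogonality and integrability}\label{sec-int}

\begin{theorem}\label{integrable}
If a reproducing kernel subspace $H$ of $L^2(\R,\mu)$ satisfies \eqref{weakdiv}, then there are functions $A$, $B$ on $U$ such that \eqref{integ} holds for all distinct $x,y\in U$.
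\end{theorem}

\begin{remark}
This is Theorem 2.1 of \cite{BR}. The measure may have atoms, and the uniqueness of $g$ in \eqref{weakdiv}, which is assumed there, is not needed.
\end{remark}

For $y\in U$ put $L_y=(t-y)K_y$. Note that $L_y(y)=0$ and $L_y(x)=-\overline{L_x(y)}$.

\begin{lemma}\label{key}
If a finite linear combination $F$ of the functions $L_y$ vanishes at $p\in U$, then $F$ is a multiple of $L_p$.
\end{lemma}

\begin{proof}
Since $L_y=(t-p)K_y+(p-y)K_y$, we have $F=(t-p)f_1+f_2$ with $f_1,f_2\in H$ and $f_2(p)=0$. Dividing $f_2$ by $t-p$, we get $F=(t-p)u$ with $u\in H$.

Let $h\in H$ be orthogonal to $K_p$, so that $h=(t-p)g$ with $g\in H$. For every $y\in U$ the function $(t-y)g=h+(p-y)g$ lies in $H$ and vanishes at $y$, that is, $\int g\overline{L_y}\,d\mu=0$. Hence $\langle h,u\rangle=\int g\overline F\,d\mu=0$. Thus $u$ is a multiple of $K_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integrable}]
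If all $L_y$ are zero, take $A=B=0$. Otherwise choose $p,q\in U$ with $L_q(p)\ne0$ and set
\begin{equation}\label{AB}
A=L_p,\qquad B=L_q/L_q(p).
\end{equation}
The function $L_y+\overline{A(y)}B$ vanishes at $p$, so by Lemma \ref{key} it equals $cA$ for some constant $c$. Evaluating at $q$ gives $c=L_y(q)/L_p(q)=\overline{B(y)}$. Therefore $L_y=A\,\overline{B(y)}-B\,\overline{A(y)}$, which is \eqref{integ}.
\end{proof}

\begin{remark}
If $H$ is closed under complex conjugation, then $K$ is real, and so are the functions \eqref{AB}.
\end{remark}

\section{Division with remainder and analyticity}\label{sec-anal}

In this section, as in \cite[Section 3]{BR}, the measure $\mu$ has no atoms, and we leave aside the trivial case $H=\{0\}$. Consequently, sets of full measure are uncountable, and if $g\in H$ and $(t-z)g=0$ for some $z\in\C$, then $g=0$. We say that $H$ \emph{separates zeros} if $K_p\neq0$ for all $p\in U$. The boundary $\partial U$ is taken in $\R$.

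Let $G=\{g\in H: tg\in H\}$, and let $\Omega$ be the set of $z\in\C$ for which there is a $c>0$ such that
\begin{equation}\label{regular}
\|(t-z)g\|\ge c\|g\|\quad\text{for all } g\in G .
\end{equation}
We call a subset of $\Omega$ \emph{discrete} if it has no accumulation points in $\Omega$.

\begin{theorem}\label{weak}
Let $H$ separate zeros and satisfy \eqref{weakdiv}. Then $\Omega$ is a connected open set containing $U$ and $\C\setminus\partial U$. For each $p\in U$ there is a discrete set $\mathcal N_p\subset\Omega\cap\R$, with $p\notin\mathcal N_p$, such that
\begin{enumerate}
\item the zero set of $K_p$ is $\mathcal N_p\cap U$;
\item for every $f\in H$ the ratio $f/K_p$ extends to a meromorphic function on $\Omega$ whose poles lie in $\mathcal N_p$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{strong}
Assume that for all $f\in H$ and $k\in U$ there is a $g\in H$ with $f-f(k)=(t-k)g$. Then $H$ satisfies the hypotheses of Theorem \ref{weak}, the set $\mathcal N=\{a\in\Omega:(t-a)^{-1}\in H\}$ is discrete and disjoint from $U$, and every $f\in H$ extends to a meromorphic function on $\Omega$ whose poles lie in $\mathcal N$.
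\end{theorem}

\begin{remark}
By Theorem \ref{weak}, the zeros of $K_p$ can accumulate only at $\partial U\cup\{\infty\}$, and all the ratios $f/K_p$ are analytic in one and the same neighbourhood of $p$. Restricting from $\Omega$ to $\C\setminus\partial U$, we therefore recover Theorems 3.5 and 3.1 of \cite{BR} in full.
\end{remark}

Let $H$ be as in Theorem \ref{weak}. Fix $p\in U$ and put $e=K_p/K_p(p)$. The orthogonal projection of $H$ onto the functions vanishing at $p$ is $Pf=f-f(p)e$. By \eqref{weakdiv} there is a unique linear map $D\colon H\to G$ with
\begin{equation}\label{defD}
f=f(p)e+(t-p)Df .
\end{equation}
Convergence in $H$ implies pointwise convergence, so $D$ has closed graph and is bounded.

For $g\in G$ we have $g=D((t-p)g)$, whence $p\in\Omega$. As $p$ is arbitrary, $U\subset\Omega$. Clearly $\Omega$ is open and contains every point of $\C$ outside the closure of $U$, so it contains $\C\setminus\partial U$. It is connected because it contains both open half-planes and a real point.

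\begin{lemma}\label{remainder}
There is a discrete set $\mathcal N_p\subset\Omega\cap\R$, with $p\notin\mathcal N_p$, such that $e\in(t-a)H$ for all $a\in\mathcal N_p$, and every $f\in H$ can be written as
\begin{equation}\label{rem}
f=\phi_f(z)e+(t-z)g_f(z),\qquad z\in\Omega\setminus\mathcal N_p,
\end{equation}
where $\phi_f$ and $g_f$ are meromorphic on $\Omega$, with values in $\C$ and $H$ respectively, and have their poles in $\mathcal N_p$.
\end{lemma}

\begin{proof}
The bounded operator $T=PD$ is self-adjoint, since
\[
\langle Tf,h\rangle=\langle Df,Ph\rangle=\int (t-p)\,Df\,\overline{Dh}\,d\mu .
\]
Put $X_z=I-(z-p)T$ and $\ell_z(h)=h(p)+(z-p)(Dh)(p)$. From \eqref{defD} and $Th=Dh-(Dh)(p)e$ we get
\begin{equation}\label{X}
X_zh=\ell_z(h)e+(t-z)Dh .
\end{equation}
Let $\mathcal N_p$ be the set of $z\in\Omega$ for which $X_z$ is not invertible. It is real, closed in $\Omega$, and does not contain $p$. Taking $h=X_z^{-1}f$ in \eqref{X} gives \eqref{rem}, with $\phi_f(z)=\ell_z(X_z^{-1}f)$ and $g_f(z)=DX_z^{-1}f$ analytic in $\Omega\setminus\mathcal N_p$.

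Let $a\in\mathcal N_p$. If $\ell_a(h)=0$, then \eqref{X} and \eqref{regular} give $\|X_ah\|\ge c\|Dh\|\ge c\|Th\|$, and hence
\[
\|h\|\le\|X_ah\|+|a-p|\,\|Th\|\le\bigl(1+|a-p|/c\bigr)\|X_ah\| .
\]
For small $\delta>0$ the spectral subspace of the self-adjoint operator $X_a$ for $[-\delta,\delta]$ therefore meets $\ker\ell_a$ only in $0$, so its dimension is at most one. Thus $0$ is an isolated eigenvalue of $X_a$. Equivalently, $(a-p)^{-1}$ is an isolated eigenvalue of $T$, and so a pole of its resolvent. It follows that $a$ is isolated in $\mathcal N_p$ and is a pole of $X_z^{-1}$. Finally, a non-zero $h\in\ker X_a$ has $\ell_a(h)\ne0$, and \eqref{X} shows that $e\in(t-a)H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
The claims about $\Omega$ were checked above. By Lemma \ref{remainder}, $e$ vanishes on $\mathcal N_p\cap U$. If $x\in U\setminus\mathcal N_p$, then \eqref{rem} with $t=z=x$ gives $f(x)=\phi_f(x)e(x)$ for all $f\in H$. Since $H$ separates zeros, $e(x)\ne0$. This proves (1) and shows that $\phi_f/K_p(p)$ extends $f/K_p$.
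\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
The hypothesis contains \eqref{weakdiv}. Choose $f_0\in H$ and $w\in U$ with $f_0(w)\ne0$, and write $f_0-f_0(w)=(t-w)g$ with $g\in H$. Then $f_0$ and $g$ have no common zero, so $H$ separates zeros.

Fix $p$ and $e$ as above and write $e-1=(t-p)u$ with $u\in H$. Substituting \eqref{rem} for $u$ into the middle term of $1=e-(z-p)u-(t-z)u$, we obtain
\[
1=m(z)e+(t-z)v(z),
\]
where $m(z)=1-(z-p)\phi_u(z)$ and $v(z)=-u-(z-p)g_u(z)$. Since $m(p)=1$, the union $Z$ of $\mathcal N_p$ and the zero set of $m$ is discrete. For $f\in H$ we eliminate $e$ between the last identity and \eqref{rem}:
\begin{equation}\label{psi}
f-\psi(z)=(t-z)r(z),\qquad \psi=\phi_f/m,\quad r=g_f-\psi v .
\end{equation}
Here $\psi$ and $r$ are meromorphic on $\Omega$ with poles in $Z$, and by continuity \eqref{psi} holds wherever both are analytic.

Suppose that $a$ is a pole of $\psi$ or of $r$, and let $n$ be the larger of the two orders. Multiplying \eqref{psi} by $(z-a)^n$ and letting $z\to a$, we get $\gamma=(t-a)s$, where $\gamma\in\C$ and $s\in H$ are not both zero. As $\gamma=0$ would force $s=0$, we have $\gamma\ne0$. Hence $a\in\mathcal N$ and $a\notin U$. In particular, for $x\in U$ we may put $t=z=x$ in \eqref{psi}, which gives $f(x)=\psi(x)$. So $\psi$ is the required extension.

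Finally, let $a\in\mathcal N$ and take $f=(t-a)^{-1}$. Then $(z-a)\psi(z)=1$ on an uncountable subset of $U$, and hence throughout $\Omega$. Thus $a$ is a pole of $\psi$, and $\mathcal N\subset Z\setminus U$.
\end{proof}

Our last statement contains Corollary 3.7 of \cite{BR}. Its proof uses only \eqref{defD}, and neither integrability nor analyticity. We keep the symbol $K$ for the integral operator with kernel $K(x,y)$, which is the orthogonal projection onto $H$.

\begin{proposition}\label{trace}
Let $H$ separate zeros and satisfy \eqref{weakdiv}. Then $\chi_CK\chi_C$ is of trace class for every compact $C\subset U$, where $\chi_C$ is the indicator function of $C$.
\end{proposition}

\begin{proof}
Fix $p\in U$. Take $f=K_x$ in \eqref{defD} and evaluate at $x$. The Cauchy--Schwarz inequality gives
\[
\|K_x\|^2\le\|K_p\|\,\|K_x\|\,|e(x)|+|x-p|\,\|D\|\,\|K_x\|^2 .
\]
Therefore $K(x,x)\le4\|K_p\|^2|e(x)|^2$ whenever $|x-p|\,\|D\|\le1/2$. So $K(x,x)$ is integrable near each point of $U$, and hence over $C$. If $(f_n)$ is an orthonormal basis of $H$, then $K(x,x)=\sum_n|f_n(x)|^2$, and
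\[
\sum_n\|\chi_Cf_n\|^2=\int_CK(x,x)\,d\mu(x)<\infty .
\]
Thus $\chi_CK$ is a Hilbert--Schmidt operator, and $\chi_CK\chi_C=(\chi_CK)(\chi_CK)^*$ is of trace class.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Akh} N. I. Akhiezer, \emph{The Classical Moment Problem and Some Related Questions in Analysis}, Oliver and Boyd, Edinburgh, 1965.

\bibitem{AG} N. I. Akhiezer and I. M. Glazman, \emph{Theory of Linear Operators in Hilbert Space}, Dover, New York, 1993.

\bibitem{AMR} A. Aleman, R. T. W. Martin and W. T. Ross, \emph{On a theorem of Livsic}, arXiv:1209.4497.

\bibitem{deBr} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, Englewood Cliffs, NJ, 1968.

\bibitem{Buf} A. I. Bufetov, \emph{Quasi-symmetries of determinantal point processes}, Ann. Probab. \textbf{46} (2018), 956--1003; arXiv:1409.2068.

\bibitem{BR} A. I. Bufetov and R. V. Romanov, \emph{Division subspaces and integrable kernels}, Bull. Lond. Math. Soc. \textbf{51} (2019), 267--277; arXiv:1707.03463.

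\bibitem{IIKS} A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, \emph{Differential equations for quantum correlation functions}, Internat. J. Modern Phys. B \textbf{4} (1990), 1003--1037.

\bibitem{Rom} R. Romanov, \emph{Functional description of a class of quasi-invariant determinantal processes}, arXiv:2212.13672.

\bibitem{ST} L. O. Silva and J. H. Toloza, \emph{De Branges spaces and Krein's theory of entire operators}, arXiv:1309.1991.

\bibitem{Simon} B. Simon, \emph{The Christoffel--Darboux kernel}, arXiv:0806.1528.

\end{thebibliography}

\end{document}
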